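# A short proof of the KP approximation under weak Coriolis forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melinand showed that the rotation-modified KP equation approximates the Boussinesq–Coriolis system over times of order $1/\mu$, with error $O\big(\frac{\mu t}{1+t}(1+\sqrt\mu\,t)\big)$. We give a short, self-contained proof, including existence and uniqueness for both equations. It uses one energy lemma and one explicit approximate solution. The proof is uniform in the rotation parameter, so it also gives his theorem for very weak rotation.

## 1. The theorem

Let $0<\mu\le\mu_0$, $\delta=\sqrt\mu$ and $0\le r\le r_0$. Write $\nabla=(\partial_x,\delta\partial_y)$, $V=(u,v)$ and $V^\perp=(-v,u)$. The weakly transverse Boussinesq–Coriolis system on $\mathbb R^2$ is

$$
\begin{aligned}
&\zeta_t+\nabla\cdot\big((1+\mu\zeta)V\big)=0,\\
&\big(1-\tfrac\mu3\nabla\nabla\cdot\big)V_t+\nabla\zeta+\mu V\cdot\nabla V+\delta rV^\perp=0 .
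\end{aligned}\tag{BC}
$$

We compare it with

$$
k_\tau+\Lambda k+\tfrac32kk_x=0,\qquad \Lambda=\tfrac16\partial_x^3+\tfrac12\partial_x^{-1}(\partial_y^2-r^2).\tag{KP}
$$

This is the rotation-modified KP equation of Grimshaw and Melville [GM] when $r=1$, and the usual KP equation when $r=0$.

We write $\|\cdot\|_s$ and $(\cdot,\cdot)_s$ for the norm and inner product of $H^s(\mathbb R^2)$, defined with the unscaled derivatives $\partial_x,\partial_y$. The space $\partial_xH^s$ consists of the functions $f_x$ with $f\in H^s$, normed by $\|f\|_s$. For a function $f(\tau,x,y)$ put

$$f^\sharp(t,x,y)=f(\mu t,x-t,y).$$

**Theorem.** *Let $k^0=\phi_{xx}$ and $v^0=\psi_x$, and suppose that*

$$\|\phi\|_{11}+\|\psi\|_6+\|v^1\|_5\le N,\qquad 1+\mu k^0\ge h_{\min}>0 .$$

*There are $T,C>0$, depending only on $N,h_{\min},\mu_0,r_0$, with the following properties.*

1. *(BC) has a unique solution $(\zeta,u,v)\in C([0,T/\mu];H^3)$ with data $(k^0,k^0,\delta v^0+\mu v^1)$. This solution is classical.*
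2. *(KP) has a unique solution $k\in C([0,T];\partial_xH^4)$ with data $k^0$. This solution is classical.*
3. *For $0\le t\le T/\mu$,*
$$\big\|(\zeta-k^\sharp,\;u-k^\sharp)(t)\big\|_{2}\le C\,\frac{\mu t}{1+t}\,(1+\sqrt\mu\,t).\tag{1}$$
4. *If $r=\sqrt\mu$ in (BC), then (1) also holds with $k$ the solution of (KP) for $r=0$.*

The right side of (1) increases with $t$, and $H^2\subset L^\infty$. Hence the same bound holds in $L^\infty([0,t]\times\mathbb R^2)$.

### Previous results

Without rotation, KP approximations were justified by Ben Youssef and Lannes [BL] for hyperbolic systems and by Lannes and Saut [LS] for Boussinesq systems; see also [L, §7.2]. With rotation, the result is due to Melinand [M], and I know of no other proof.

His main theorem [M, Theorem 3.4] is the $L^\infty$ form of parts 1–3 for $r=1$, $v^1=0$, $\phi\in H^{12}$ and $\psi\in H^8$. His theorem on very weak rotation [M, Theorem 3.6] corresponds to part 4, with the same $\phi,\psi$ and with $v^1\in H^7$. Both are contained in the theorem above. The derivation of (BC) from the Euler equations [M, Theorem 2.9] is a separate result, which is neither used nor reproved here.

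The proof in [M] has four ingredients:

- existence and stability for (BC), using a solution-dependent second-order symmetrizer and an auxiliary elliptic estimate for $\nabla\cdot V_t$;
- a quoted existence theorem for (KP), followed by propagation of $\partial_x^{-2}k$;
- a two-scale expansion, whose correctors solve evolution equations in the fast time and are controlled by a secular-growth lemma;
- a second expansion for very weak rotation.

### What is new

The contribution is the simpler proof. The lower regularity and the uniformity in $r$ are by-products.

- With the square root of the depth as unknown, (BC) and (KP) have the same form, with a constant-coefficient energy. One lemma gives existence, uniqueness and stability for both.
- In this unknown the leading nonlinear terms already agree with those of (KP). The approximate solution is therefore one explicit formula, affine in $k$. There are no corrector evolution equations, no secular-growth lemma and no second expansion.
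- The corrector uses $(\partial_x+\delta)^{-1}$ in place of $\partial_x^{-1}$. This also removes a low-frequency difficulty in the remainder estimate of [M]; see the final remark.

Several individual devices are known. The square-root unknown is the classical sound-speed symmetrization of gas dynamics. See [DDM, §6.1] for rotating shallow water, and [LSX] for an approximate version for Boussinesq systems. Lemma 1 is Friedrichs' energy method. Estimating $\partial_x^{-1}k_\tau$ by Duhamel's formula follows [L, Lemma 7.22] and [M, Proposition 3.3]. The transverse velocity of our approximate solution is the one in [M]. The resolvent is a variant of the low-frequency truncation in [BL].

Beyond elementary functional analysis, we use only the chain rule in Sobolev spaces, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, and the fact that $H^s$ is an algebra for $s\ge2$. All Sobolev indices are integers.

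## 2. The energy lemma

Let $M$ and $L$ be matrix Fourier multipliers that preserve real functions. Assume that their symbols are finite almost everywhere and satisfy $M=M^*\ge I$ and $L^*=-L$. Let

$$B(U,W)=A_1(U)W_x+A_2(U)W_y,$$

where $A_1,A_2$ are linear maps into the real symmetric matrices. For $\varepsilon>0$ set

$$P=M\partial_t+L,\qquad R(U)=PU+\varepsilon B(U,U).$$

Let $X^s$ be the space with norm $|U|_s=\|M^{1/2}U\|_s\ge\|U\|_s$. Then $S(t)=e^{-tM^{-1}L}$ is a strongly continuous unitary group on $X^s$, and $M^{-1}$ maps $H^s$ boundedly into $X^s$. We understand $PU=f$ in Duhamel's sense:

$$U(t)=S(t)U(0)+\int_0^tS(t-t')M^{-1}f(t')\,dt'.$$

For the equations and solution classes in the theorem, this is equivalent to the differential equation, by Fourier transform. If $U(0)\in X^s$ and $f$ is continuous with values in $H^s$, differentiating $|S(-t)U(t)|_s^2$ gives

$$\frac{d}{dt}|U|_s^2=2(f,U)_s.\tag{2}$$

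In this section, $C$ depends only on $s$ and on a bound for $A_1,A_2$. In particular it is independent of $M$, $L$ and $\varepsilon$.

**Lemma 1.**

(a) *Let $U,W\in C([0,T/\varepsilon];H^3\cap X^2)$ have $H^3$ norms at most $m$, and let $R(U),R(W)$ be continuous in $H^2$. Then*

$$|(U-W)(t)|_2\le e^{CmT}\Big(|(U-W)(0)|_2+\int_0^t\|R(U)-R(W)\|_2\,dt'\Big).$$

(b) *Let $s\ge3$ and $|U^0|_{s+1}\le m$. For $T=1/(Cm)$, the equation $R(U)=0$ has a solution $U\in C([0,T/\varepsilon];X^s)$ with $U(0)=U^0$ and $|U|_s\le2m$.*

*Proof.* For $s\ge2$ and $E,W\in H^{s+1}$ we have

$$\|B(U,W)\|_s\le C\|U\|_s\|W\|_{s+1},\qquad |(B(U,E),E)_s|\le C\|U\|_{\max(s,3)}\|E\|_s^2.\tag{3}$$

The first bound is the algebra property. For the second, apply Leibniz's rule to $\partial^\alpha B(U,E)$ with $|\alpha|\le s$. By symmetry, the top-order terms satisfy

$$\big(A_j(U)\partial_j\partial^\alpha E,\partial^\alpha E\big)_0=-\tfrac12\big(A_j(\partial_jU)\partial^\alpha E,\partial^\alpha E\big)_0 .$$

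The other terms are products $\partial^\beta U\,\partial^\gamma E$ with $|\beta|,|\gamma|\ge1$ and $|\beta|+|\gamma|\le s+1$. Their factors are controlled in $H^p$ and $H^q$ with $p,q\ge0$ and $p+q\ge2$. The products are therefore controlled in $L^2$, which proves (3).

(a) The difference $E=U-W$ satisfies

$$PE=R(U)-R(W)-\varepsilon B(U,E)-\varepsilon B(E,W).$$

Apply (2) and (3) with $s=2$, and then Gronwall's inequality.

(b) Let $\Pi_n$ be the projection onto frequencies of size at most $n$. Picard iteration in $\Pi_nX^{s+1}$ solves

$$PU_n=-\varepsilon\Pi_nB(U_n,U_n),\qquad U_n(0)=\Pi_nU^0 .$$

By (2) and (3), $\frac d{dt}|U_n|_{s+1}^2\le C\varepsilon|U_n|_{s+1}^3$. So $U_n$ exists on $[0,T/\varepsilon]$ and satisfies $|U_n|_{s+1}\le2m$ there. Since $B(U_n,U_n)$ is bounded in $H^3$, the residual $R(U_n)=\varepsilon(1-\Pi_n)B(U_n,U_n)$ is $O(1/n)$ in $H^2$. By (a), $(U_n)$ is Cauchy in $C([0,T/\varepsilon];X^2)$, and by interpolation it is Cauchy in $C([0,T/\varepsilon];X^s)$. Pass to the limit in Duhamel's formula. ∎

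From now on, constants depend only on $N,h_{\min},\mu_0,r_0$. We write $f=O_s(\lambda)$ if $f$ is continuous in time with values in $H^s$ and $\|f\|_s\le C\lambda$ throughout its time interval. The time $T$ is the smaller of the two times obtained in Sections 3 and 4.

## 3. The Boussinesq–Coriolis system

Introduce a new unknown $c$ by

$$1+\mu\zeta=\big(1+\tfrac\mu2c\big)^2,\qquad\text{that is,}\qquad \zeta=c+\tfrac\mu4c^2.\tag{4}$$

For $U=(c,V)$ and $U'=(c',V')$, define

$$
\begin{aligned}
MU&=\big(c,\ V-\tfrac\mu3\nabla\nabla\cdot V\big),\\
LU&=\big(\nabla\cdot V,\ \nabla c+\delta rV^\perp\big),\\
B(U,U')&=\big(V\cdot\nabla c'+\tfrac12c\,\nabla\cdot V',\ \ V\cdot\nabla V'+\tfrac12c\,\nabla c'\big).
\end{aligned}
$$

These operators satisfy the assumptions of Section 2, and $|U|_s\le C\|U\|_{s+1}$. Consider

$$R(U)=MU_t+LU+\mu B(U,U)=0.\tag{5}$$

Under (4), the velocity equations of (5) and (BC) coincide. The first equation of (BC) is the first equation of (5) multiplied by $1+\frac\mu2c$. So every solution of (5) gives a solution of (BC).

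The initial data are

$$U^0=(c^0,\ k^0,\ \delta v^0+\mu v^1),\qquad c^0=\frac{2k^0}{1+\sqrt{1+\mu k^0}} .$$

Since $1+\mu k^0\ge h_{\min}$, the chain rule gives $\|U^0\|_5\le C$, and hence $|U^0|_4\le C$. Lemma 1(b), with $s=3$ and $\varepsilon=\mu$, gives a solution of (5) on $[0,T/\mu]$. By the equation and $M\ge I$,

$$U=O_3(1),\qquad MU_t=O_2(1),\qquad U_t=O_2(1).\tag{6}$$

Thus every term of (BC) is continuous, and the solution is classical.

Conversely, take any solution of (BC) in $C([0,T/\mu];H^3)$ with the given data. Its depth $h=1+\mu\zeta$ satisfies $h_t+\mu V\cdot\nabla h=-\mu h\nabla\cdot V$. Integrating along characteristics shows that $h$ stays bounded away from zero. So $c=2(\sqrt h-1)/\mu$ is continuous in $H^3$, and $(c,V)$ solves (5). Lemma 1(a) gives uniqueness. This proves part 1.

## 4. The KP equation and the corrector

Apply Lemma 1(b) with $M=1$, $L=\Lambda$, $B(k,k')=\frac32kk'_x$, $\varepsilon=1$ and $s=8$. Since $k^0\in H^9$, we obtain a Duhamel solution $k=O_8(1)$ of (KP) on $[0,T]$. By Lemma 1(a), it is unique in $C([0,T];H^3)$.

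With $S(\tau)=e^{-\tau\Lambda}$, define

$$K(\tau)=S(\tau)\phi_x-\tfrac34\int_0^\tau S(\sigma)\,k^2(\tau-\sigma)\,d\sigma=O_8(1).$$

Duhamel's formula says that $K_x=k$. Hence $\Lambda k=\frac16k_{xxx}+\frac12(\partial_y^2-r^2)K=O_5(1)$. It follows that (KP) holds classically and that $k_\tau=O_5(1)$. This proves part 2.

Since $\|\Lambda\phi_x\|_5\le C$, we may differentiate the formula for $K$:

$$K_\tau=-S(\tau)\Big(\Lambda\phi_x+\tfrac34(k^0)^2\Big)-\tfrac32\int_0^\tau S(\sigma)\,(kk_\tau)(\tau-\sigma)\,d\sigma=O_5(1).\tag{7}$$

Now put $D_\pm=\partial_y\pm r$ and

$$w=D_+K,\qquad g=\tfrac12D_+w-\tfrac16k_{xxx},\qquad a=(\partial_x+\delta)^{-1}g .$$

Because $\Lambda k=\frac12D_-w+\frac16k_{xxx}$, these definitions give

$$w_x=D_+k,\qquad w_y-g=\Lambda k,\qquad g-rw+\tfrac13k_{xxx}=\Lambda k.\tag{8}$$

**Lemma 2.** *We have $w=O_7(1)$, $w_\tau=O_4(1)$, and*

$$a=O_3(1),\qquad a_x=g+O_2(\delta),\qquad a_\tau=O_2(1/\delta).$$

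*Proof.* The bounds on $w$ follow from those on $K$. By (KP),

$$D_-w=-\partial_x\big(2K_\tau+\tfrac32k^2+\tfrac13k_{xx}\big).$$

The multiplier $(\partial_x+\delta)^{-1}\partial_x$ has norm at most $1$. So $(\partial_x+\delta)^{-1}D_-w$ and $(\partial_x+\delta)^{-1}k_{xxx}$ are $O_3(1)$. The symbols of $D_+$ and $D_-$ have the same modulus, so $(\partial_x+\delta)^{-1}D_+w=O_3(1)$ too. Therefore $a=O_3(1)$, and $a_x-g=-\delta a=O_2(\delta)$.

Finally, $g_\tau=\frac12D_+w_\tau-\frac16\partial_x^3k_\tau=O_2(1)$, and $(\partial_x+\delta)^{-1}$ has norm $1/\delta$. ∎

## 5. The error estimate

In this section $P,L,B,R$ are the operators of (5). Put $G=\psi-D_+\phi$, which is bounded in $H^6$, and define

$$\boxed{\,W=(k+\mu a,\ k,\ \delta w)^\sharp+(\mu rG,\ -\mu G_y,\ \delta G_x).\,}$$

The second summand is a geostrophic equilibrium: it is independent of time, and $L$ annihilates it by direct substitution. It is chosen so that the third component of $W(0)$ equals $\delta v^0$.

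**Lemma 3.** *We have $W=O_3(1)$ and $R(W)=O_2(\mu\delta)$.*

*Proof.* We omit $\sharp$, so that $\partial_t$ acts on $k,a,w$ as $-\partial_x+\mu\partial_\tau$. Let $e=(1,1,0)$. By Lemma 2, $W=ke+O_3(\delta)$. Therefore

$$B(W,W)=B(ke,ke)+O_2(\delta)=\tfrac32kk_x\,e+O_2(\delta).$$

For the linear part, set

$$d=\partial_t(k_x+\mu w_y)=-k_{xx}+\mu(k_{x\tau}-w_{xy}+\mu w_{y\tau})=-k_{xx}+O_3(\mu).$$

The three components of $PW$ are exactly

$$
\begin{aligned}
(PW)_1&=\mu\,(k_\tau+w_y-a_x)+\mu^2a_\tau,\\
(PW)_2&=\mu\,\big(k_\tau+a_x-rw-\tfrac13d_x\big),\\
(PW)_3&=\delta\,(D_+k-w_x)+\mu\delta\,\big(w_\tau+a_y-\tfrac13d_y\big).
\end{aligned}
$$

Using (8), Lemma 2 and $\mu^2/\delta=\mu\delta$, we get $PW=\mu(k_\tau+\Lambda k)e+O_2(\mu\delta)$. Add $\mu B(W,W)$ and use (KP). ∎

**Proof of part 3.** By (4), the initial error is

$$E^0=U^0-W(0)=\mu\big(-\tfrac14(c^0)^2-a(0)-rG,\ \ G_y,\ \ v^1\big)=O_3(\mu).$$

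Lemmas 1(a) and 3 give

$$\|(U-W)(t)\|_2\le C\mu(1+\delta t).$$

Moreover $\zeta-c$, $W_1-k^\sharp$ and $W_2-k^\sharp$ are all $O_2(\mu)$. This proves (1) for $t\ge1$.

For $t\le1$, compare $U$ with $\widetilde W=W+E^0$ instead. The two have the same initial value, and

$$R(\widetilde W)=R(W)+LE^0+\mu\big(B(\widetilde W,\widetilde W)-B(W,W)\big)=O_2(\mu).$$

So Lemma 1(a) gives $\|(U-\widetilde W)(t)\|_2\le C\mu t$. By the definitions,

$$u-k^\sharp=(U-\widetilde W)_2,\qquad \zeta-k^\sharp=(U-\widetilde W)_1+\mu\int_0^t\partial_t\big(a^\sharp+\tfrac14c^2\big)\,dt'.$$

The integrand is $(-a_x+\mu a_\tau)^\sharp+\frac12cc_t$, which is $O_2(1)$ by Lemma 2 and (6). This proves (1) for $t\le1$.

**Proof of part 4.** Let $k$ and $\bar k$ solve (KP) with data $k^0$, for $r=\delta$ and $r=0$ respectively. Then $k$ satisfies the equation of $\bar k$ with residual $\frac\mu2K=O_2(\mu)$. Lemma 1(a), applied as in Section 4, gives $\|(k-\bar k)(\mu t)\|_2\le C\mu^2t$. Since $\mu(1+t)\le\mu_0+T$, this is at most $C\mu t/(1+t)$. The theorem is proved. ∎

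**Remark (why the resolvent is used).** The exact corrector $\partial_x^{-1}g$ need not have its $\tau$-derivative in $L^2$. Take $r=1$ and $\phi=\chi_x$, where $\chi$ is a nonzero Schwartz function. By (7), $g_\tau(0)$ is a Schwartz function with integral $-\frac38\int(k^0)^2\ne0$. It is therefore not the $x$-derivative of an $L^2$ function.

In [M], the transport equation for the corrector $w_-$ has source $2g+kk_x$, and the remainder is estimated by differentiating that equation in $\tau$. Applying the secular-growth lemma [M, Lemma 3.2] to the differentiated equation would require exactly this antiderivative. The resolvent avoids that requirement. It produces the two errors $\mu\delta a$ and $\mu^2a_\tau$, and both have the admissible size $\mu^{3/2}$.
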